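# Strassen's optimal transport problem on Polish spaces: limit theorems under moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n(\alpha)$ be the least probability, over all couplings of two product measures, that an additive cost exceeds $n\alpha$. Yu found the large deviation exponents of $G_n$ when the transport functional is uniformly continuous, and proved moderate deviation and central limit theorems for finite alphabets. We prove all three theorems for lower semicontinuous costs on arbitrary Polish spaces, under moment conditions alone. The lower-tail exponent needs no condition. For the upper-tail exponent, our condition is the weakest possible tail condition on an envelope of the cost. The moderate deviation constants are given in closed form. The central limit theorem needs only second moments and is uniform in the threshold.

## 1. Introduction

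Let $P,Q$ be probability measures on Polish spaces $\mathsf X,\mathsf Y$, and let $c:\mathsf X\times\mathsf Y\to[0,\infty]$ be lower semicontinuous. Write $\Pi(\mu,\nu)$ for the set of couplings, $D$ for relative entropy, $\mu(u)=\int u\,d\mu$, and $P^n=P^{\otimes n}$. Put
$$C(\mu,\nu)=\min_{\sigma\in\Pi(\mu,\nu)}\sigma(c),\qquad \alpha_0=C(P,Q),\qquad S_n(x,y)=\sum_{i=1}^n c(x_i,y_i),$$
$$G_n(\alpha)=\min_{\Gamma\in\Pi(P^n,Q^n)}\Gamma\{S_n>n\alpha\}.$$

### Previous results

Define
$$f(\alpha)=\inf\big\{\max(D(\mu\|P),D(\nu\|Q)):\ C(\mu,\nu)\le\alpha\big\},$$
$$g_{P,Q}(\alpha)=\inf\Big\{D(\mu\|P):\ \inf_{\nu:\,D(\nu\|Q)\le D(\mu\|P)}C(\mu,\nu)>\alpha\Big\}.$$
Define $g_{Q,P}$ symmetrically, and let $g=\min(g_{P,Q},g_{Q,P})$. This function is nondecreasing.

Extending finite-alphabet work of Yu and Tan [13], Yu [11, Theorem 4] proved that
$$\lim_n-\tfrac1n\log(1-G_n(\alpha))=f(\alpha)\tag{1}$$
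for $\alpha<\alpha_0$, and that
$$g(\alpha-)\le\liminf_n-\tfrac1n\log G_n(\alpha)\le\limsup_n-\tfrac1n\log G_n(\alpha)\le g(\alpha)\tag{2}$$
for $\alpha>\alpha_0$. He assumed that $\inf c<\alpha<\sup c$ and that $C$ is uniformly continuous in the Lévy–Prokhorov metrics. The latter forces $c$ to be bounded and uniformly continuous. It excludes $|x-y|^p$ on $\mathbb R^d$, and even the Hamming cost on $[0,1]$.

For finite $\mathsf X,\mathsf Y$, Yu also proved a moderate deviation theorem with variational constants, and a central limit theorem at almost every threshold [11, Theorems 5 and 6]. He left infinite alphabets open [11, Section 5]. His later paper [12] treats the related concentration and isoperimetric exponents. Its general formula for the concentration exponent assumes a one-sided form of the same uniform continuity. To our knowledge, the results of [11] are the best known for $G_n$.

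### New results

An *envelope* is a pair of finite Borel functions $a,b\ge0$ with $c(x,y)\le a(x)+b(y)$. We use three conditions, each asserting that an envelope with the stated property exists.

- **(L2)** $P(a^2)+Q(b^2)<\infty$.
- **(E)** $P(e^{\lambda a})+Q(e^{\lambda b})<\infty$ for some $\lambda>0$.
- **(E∞)** $P(e^{\lambda a})+Q(e^{\lambda b})<\infty$ for all $\lambda>0$.

**Theorem 1 (large deviations).**

(a) With no further assumption, (1) and the last inequality in (2) hold for every real $\alpha$.

(b) Under (E∞), all of (2) holds for every real $\alpha$.

(c) Let $R$ be any law on $[0,\infty)$ with some infinite exponential moment. There is an instance satisfying (E), with the laws of $a$ and $b$ stochastically dominated by $R$, in which the first inequality of (2) fails for every $\alpha>3$.

Under (L2), let $\mathcal D$ be the set of centred Kantorovich potentials. These are the pairs $(\phi,\psi)\in L^1(P)\times L^1(Q)$ with $P(\phi)=Q(\psi)=0$ that have $[-\infty,\infty)$-valued Borel versions satisfying
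$$\phi(x)+\psi(y)\le c(x,y)-\alpha_0\quad\text{for all }x,y.\tag{3}$$
The set $\mathcal D$ is nonempty and bounded in $L^2\times L^2$ (Lemma 6). With $\|\cdot\|$ the $L^2$ norm, put
$$\kappa_-=\min_{\mathcal D}\big(\|\phi\|+\|\psi\|\big),\qquad \kappa_+=\sup_{\mathcal D}\big|\,\|\phi\|-\|\psi\|\,\big|.$$

**Theorem 2 (moderate deviations).** Assume (E). If $t_n>0$, $t_n\to0$ and $nt_n^2\to\infty$, then, with $1/0=\infty$,
$$-\frac{\log(1-G_n(\alpha_0-t_n))}{nt_n^2}\to\frac1{2\kappa_-^2},\qquad -\frac{\log G_n(\alpha_0+t_n)}{nt_n^2}\to\frac1{2\kappa_+^2}.$$

Choose an $L^2$-dense sequence $(\phi_j,\psi_j)$ in $\mathcal D$. Let $\xi,\xi'$ be centred Gaussian sequences with covariances $P(\phi_i\phi_j)$ and $Q(\psi_i\psi_j)$. Define
$$\Lambda(\Delta)=\inf_{\text{couplings of }\xi,\,\xi'}\ \mathbb P\Big\{\sup_j(\xi_j+\xi'_j)>\Delta\Big\}.$$

**Theorem 3 (central limit theorem).** Under (L2),
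$$\sup_{\Delta\in\mathbb R}\big|G_n(\alpha_0+\Delta/\sqrt n)-\Lambda(\Delta)\big|\to0.$$
If $\kappa_->0$, then $\Lambda$ is $\kappa_-^{-1}$-Lipschitz. If $\kappa_-=0$, then $\Lambda(\Delta)=\mathbf 1_{\Delta<0}$.

In particular, $\Lambda$ does not depend on the dense sequence. For finite alphabets it is Yu's limit. Even there, the uniform convergence is new, and [11] gives the moderate deviation constants in closed form only for a binary example.

If $\mathcal D$ is a single pair of nonzero functions, Strassen's duality on $\mathbb R^2$ gives
$$\Lambda(\Delta)=\sup_s\Big[\Phi\big(s/\|\phi\|\big)-\Phi\big((s+\Delta)/\|\psi\|\big)\Big],$$
where $\Phi$ is the standard normal distribution function. For example, take $c=|x-y|^2$, $P=N(0,\sigma_1^2I_d)$ and $Q=N(0,\sigma_2^2I_d)$. The potentials are $(1-\sigma_2/\sigma_1)|x|^2$ and $(1-\sigma_1/\sigma_2)|y|^2$ up to constants. Hence $\kappa_-=\sqrt{2d}\,|\sigma_1^2-\sigma_2^2|$ and $\kappa_+=\sqrt{2d}\,(\sigma_1-\sigma_2)^2$.

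For *independent* samples, limit laws for the empirical transport cost centred at $\alpha_0$ are proved under Donsker conditions and can fail in high dimension [6]. Theorem 3 needs no Donsker condition, dimension bound or uniqueness of potentials. For $c(x,y)=a(x)$, Theorems 2 and 3 reduce to the classical theorems for sums, with their usual hypotheses.

Two limitations remain. As in [11], (2) identifies the limit only outside the countably many jumps of $g$. Also, the Gaussian example above is covered by Theorems 1(a), 2 and 3, but not by Theorem 1(b).

## 2. Tools and two coupling lemmas

We use the following standard results.

* **Strassen duality** [9, Theorem 1.27]. $G_n(\alpha)$ is the supremum of $P^n(A)+Q^n(B)-1$ over Borel sets with $S_n>n\alpha$ on $A\times B$. Compact sets suffice, and empty sets are allowed.
* **Kantorovich duality** [10, Theorem 5.10]. $C$ is weakly lower semicontinuous. Given an envelope integrable for $\mu,\nu$, there are integrable $[-\infty,\infty)$-valued $\phi,\chi$ with $\phi(x)+\chi(y)\le c(x,y)$ everywhere and $\mu(\phi)+\nu(\chi)=C(\mu,\nu)$.
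* **Sanov's theorem** [5, Theorem 6.2.10]. Empirical measures satisfy the large deviation principle with rate $D(\cdot\|P)$ in the *setwise* topology, which is generated by the bounded Borel functions. The sublevel sets of the rate are compact in this topology.
* **Moderate deviations for sums** [5, Theorem 3.7.1]. Let $Z_i\in\mathbb R^d$ be i.i.d. and centred, with identity covariance and some finite exponential moment. Then $(nt_n)^{-1}\sum_{i\le n} Z_i$ satisfies the large deviation principle with speed $nt_n^2$ and rate $|z|^2/2$.
* **The Efron–Stein inequality** [2, Theorem 3.1]. For independent $Y_i$, $\operatorname{Var}F(Y)\le\sum_i\mathbb E(F(Y)-F(Y^{(i)}))_+^2$, where $Y^{(i)}$ has its $i$th coordinate resampled.

The first lemma is a form of the splitting argument in [11].

**Lemma 4.** If a probability measure $\sigma$ has marginals $pP$ and $qQ$, then for every $r\ge0$,
$$1-G_n(\alpha)\ge e^{-r}\sigma^n\Big\{S_n\le n\alpha,\ \sum\log p(x_i)\le r,\ \sum\log q(y_i)\le r\Big\}.$$

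*Proof.* The restriction of $e^{-r}\sigma^n$ to this event has marginals at most $P^n$ and $Q^n$. Complete it to a coupling by adding the suitably normalised product of the two remainders. ∎

The next lemma is the key to both upper tails. It says that Strassen's condition need only be checked up to a multiplicative constant.

For compact $A\subset\mathsf X^n$, the function $d_A(y)=\min_{x\in A}S_n(x,y)$ is lower semicontinuous. Put $A^s=\{d_A\le s\}$. Define $B^s\subset\mathsf X^n$ likewise for compact $B\subset\mathsf Y^n$.

**Lemma 5.** Let $m\ge1$, $\beta\ge0$, $s\in\mathbb R$ and $k>0$, with $k^2\ge8mn\max(P(a^2),Q(b^2))$. Suppose that for all compact $A,B$,
$$P^n(A)\le m\,Q^n(A^s)+\beta,\qquad Q^n(B)\le m\,P^n(B^s)+\beta.\tag{4}$$
Let $\mathcal N_a=\{x:\sum_i\min(1,a(x_i)/k)^2>1/(8m)\}$, and define $\mathcal N_b$ likewise. Then
$$G_n\big((s+k)/n\big)\le\beta+P^n(\mathcal N_a)+Q^n(\mathcal N_b).$$

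*Proof.* Let $A,B$ be compact, with $S_n>s+k$ on $A\times B$ and $P^n(A)+Q^n(B)>1$. By symmetry we may assume that $q:=1-Q^n(B)<1/2$. Take a nonempty compact $A'\subset A\setminus\mathcal N_a$ and put
$$F(y)=\min\{1,(s+k-d_{A'}(y))_+/k\}.$$
Then $F=1$ on $(A')^s$ and $F=0$ on $B$.

Suppose $x$ attains $d_{A'}(y)$. Replacing $y_i$ by $y_i'$ increases $d_{A'}$ by at most $a(x_i)+b(y_i')$. So it decreases $F$ by at most $\min(1,a(x_i)/k)+b(y_i')/k$. No decrease is possible if $y\in B$. By Efron–Stein under $Q^n$,
$$\operatorname{Var}F\le q\Big(\frac2{8m}+\frac{2nQ(b^2)}{k^2}\Big)\le\frac q{2m}.$$
By Cauchy–Schwarz, $(\mathbb EF)^2\le q\,\mathbb EF^2$, so $\operatorname{Var}F\ge\frac12Q^n((A')^s)$. Thus (4) gives $P^n(A')\le q+\beta$. By inner regularity, $P^n(A)-q\le\beta+P^n(\mathcal N_a)$. Strassen duality finishes the proof. ∎

## 3. Proof of Theorem 1

Write $\hat\mu_x$ for the empirical measure of a sequence $x$.

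### Part (a)

*Upper bound on $1-G_n$.* We use Marton's conditioning argument [7], as in [12]. Suppose $p=1-G_n(\alpha)>0$, and condition an optimal coupling on $\{S_n\le n\alpha\}$. Its two marginals then have relative entropy at most $\log(1/p)$.

Let $\sigma$ be the average of the conditional laws of the pairs $(X_i,Y_i)$. Then $\sigma(c)\le\alpha$. By superadditivity and convexity of relative entropy, both marginals of $\sigma$ have relative entropy at most $n^{-1}\log(1/p)$. Hence $p\le e^{-nf(\alpha)}$.

*Lower bound on $1-G_n$.* Let $r>f(\alpha)$. Choose $\sigma$ with $\sigma(c)\le\alpha$ whose marginals have relative entropies less than $r$.

If $\sigma(c)=\alpha$ and $c$ is not $\sigma$-a.s. constant, mix $\sigma$ with a small multiple of $\sigma(\cdot\mid c<\alpha)$. The latter has bounded density with respect to $\sigma$, so its marginals have finite relative entropy. By convexity, both entropies stay below $r$.

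We may therefore assume that $\sigma(c)<\alpha$ or that $c=\alpha$ $\sigma$-a.s. Lemma 4 and the law of large numbers give $1-G_n(\alpha)\ge(1-o(1))e^{-nr}$. This proves (1).

*Lower bound on $G_n$.* Let $\mu$ be admissible for $g_{P,Q}(\alpha)$, with $r=D(\mu\|P)<\infty$. The weakly open set $\{C>\alpha\}$ contains the compact set $\{\mu\}\times\{D(\cdot\|Q)\le r\}$. It therefore contains a weakly open product $O\times O'$ containing that compact set. Since $S_n(x,y)\ge nC(\hat\mu_x,\hat\mu_y)$,
$$G_n(\alpha)\ge P^n\{\hat\mu_x\in O\}-Q^n\{\hat\mu_y\notin O'\}.$$
Compactness of sublevel sets gives $\inf_{\nu\notin O'}D(\nu\|Q)>r$. So Sanov's theorem yields $G_n(\alpha)\ge e^{-nr-o(n)}$. Optimise over $\mu$ and use symmetry.

### Part (b)

Fix $\alpha'<\alpha$ and $0<r<g(\alpha')$, and put $\epsilon=(\alpha-\alpha')/5$. It suffices to show that $G_n(\alpha)\le e^{-nr+o(n)}$.

**Step 1: truncating the cost.** Let $c'=\min(c,2L)$, and let $S_n',G_n'$ refer to $c'$. We have $c\le c'+(a-L)_++(b-L)_+$. Put $\lambda=(r+1)/\epsilon$. By (E∞), we can choose $L$ so that $P(e^{\lambda(a-L)_+})\le e$ and $Q(e^{\lambda(b-L)_+})\le e$. Chernoff's bound gives
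$$G_n(\alpha)\le G_n'(\alpha'+3\epsilon)+2e^{-nr}.\tag{5}$$

**Step 2: a kernel for each $\mu$.** Let $D(\mu\|P)\le r$. Since $r<g(\alpha')$, there is a Markov kernel $K_0$ such that $\nu=\mu K_0$ satisfies
$$D(\nu\|Q)\le D(\mu\|P),\qquad(\mu\otimes K_0)(c')<\alpha'+\epsilon.$$

Suppose first that $\mu\ne P$. Mixing $K_0$ with a small multiple of $Q$ makes the entropy inequality strict. Write $p=d\mu/dP$ and $q=d\nu/dQ$. For $M>1$, define a kernel $K$ as follows: draw $y$ from $K_0(x,\cdot)$, and replace it by a fresh sample from $Q$ if $p(x)<1/M$ or $q(y)>M$. Define bounded functions $u,v$ by
$$e^u=\max(1/M,\min(p,M)),\qquad e^v=q\mathbf 1_{q\le M}+\nu\{q>M\}+1/M.$$
By construction, $(\max(p,1/M)P)K\le e^vQ$. Hence
$$(e^uP)K\le e^vQ,\tag{6}$$
and $e^vQ-\mu K$ is a positive measure of mass $1/M$. As $v\ge-\log M$, it follows that
$$(\mu K)(v)\le Q(ve^v)+(\log M)/M.$$
Let $M\to\infty$. By dominated convergence, the right side tends to $D(\nu\|Q)$ and $\mu(u)\to D(\mu\|P)$. Also $\mu\otimes K\to\mu\otimes K_0$ in total variation. So for some $M$ and some $\delta>0$, the setwise open set
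$$O_\mu=\big\{\mu':\ (\mu'\otimes K)(c')<\alpha'+\epsilon,\ \ \mu'(u)-(\mu'K)(v)>\delta\big\}$$
contains $\mu$.

If $\mu=P$, then $\nu=Q$. Take $K=K_0$ and $u=v=0$, so that (6) holds, and define $O_P$ by the first condition only.

**Step 3: verifying (4).** Put $s=n(\alpha'+2\epsilon)$, and form $A^s$ using $c'$. Suppose $\hat\mu_x\in O_\mu$, and draw $Y_i\sim K(x_i,\cdot)$ independently. By Chebyshev's inequality, for large $n$ and uniformly in $x$, the event
$$S_n'(x,Y)\le s,\qquad\sum v(Y_i)\le\sum u(x_i)$$
has probability at least $1/2$. So for compact $A$, by (6),
$$\tfrac12P^n(A\cap\{\hat\mu_x\in O_\mu\})\le\int\mathbf 1_{A^s}(y)\prod_i e^{u(x_i)-v(y_i)}\,d(P\otimes K)^n\le Q^n(A^s).$$

Finitely many sets $O_\mu$ cover the compact set $\{D(\cdot\|P)\le r\}$. By Sanov's theorem, $\hat\mu_x$ lies outside their union with probability at most $e^{-nr+o(n)}$. Together with the symmetric argument, this proves (4) for $c'$, with $m$ independent of $n$ and $\beta=e^{-nr+o(n)}$.

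Apply Lemma 5 with $k=n\epsilon$ and the constant envelope $(L,L)$. For large $n$ its condition on $k$ holds and both exceptional sets are empty. Hence $G_n'(\alpha'+3\epsilon)\le\beta$, and (5) finishes the proof.

### Part (c)

Suppose $\int e^{\lambda_0z}R(dz)=\infty$ with $\lambda_0>0$, and put $\lambda=\lambda_0+1$. Then the set $J=\{j\ge1:R([j,j+1))\ge e^{-\lambda j}\}$ of integers is infinite. On $\mathsf X=\mathsf Y=\{0\}\cup J$, let
$$P\{j\}=e^{-\lambda j},\qquad Q\{j\}=\tfrac12e^{-\lambda j}\qquad(j\in J),$$
with the remaining mass at $0$. Take the metric cost $c(x,y)=(x+y)\mathbf 1_{x\ne y}$. The envelope $a(x)=b(x)=x$ satisfies (E), and its laws are dominated by $R$.

Summing the series shows that $\frac12\le dP/dQ\le2$. It also shows that under both measures $a$ has mean less than $1$ and $e^{a/2}$ has mean less than $e$.

Let $r=D(\mu\|P)<\infty$. The entropy inequality gives $\mu(a)\le2r+2$, and we have $D(\mu\|Q)\le r+1$. Thus $\nu=(r\mu+Q)/(r+1)$ satisfies
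$$D(\nu\|Q)\le r,\qquad C(\mu,\nu)\le\frac{\mu(a)+Q(b)}{r+1}\le3.$$
The same argument works with $P,Q$ exchanged. So $g=\infty$ on $[3,\infty)$.

Now fix $\alpha>3$. For large $j\in J$, choose $n$ with $n\alpha<j\le(n+1)\alpha$. If $j$ occurs in $x$ but not in $y$, then $S_n(x,y)>n\alpha$. Hence, along these $n$,
$$G_n(\alpha)\ge(1-Q\{j\})^n-(1-P\{j\})^n=e^{-\lambda\alpha n+o(n)}.$$
So the lower limit in (2) is at most $\lambda\alpha$, whereas $g(\alpha-)=\infty$. ∎

## 4. Potentials and a resampling scheme

Assume (L2) from now on. Fix an optimal plan $\pi\in\Pi(P,Q)$ and put $\bar c=c-\alpha_0$. Let $H$ be the separable Hilbert space of centred functions in $L^2(\pi)$. It contains the centred functions in $L^2(P)$ and $L^2(Q)$, and its bounded elements are dense. For $v\in H$, let $v_{\mathsf X},v_{\mathsf Y}$ be its conditional expectations given the two coordinates.

Part (ii) of the next lemma is a version of the usual directional derivative formula; compare [6].

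**Lemma 6.**

(i) $\mathcal D$ is a nonempty, convex, weakly compact subset of $H\times H$. Its elements satisfy $\phi+\psi=\bar c$ in $H$. Under (E), $|\phi|$ and $|\psi|$ have a finite exponential moment.

(ii) Let $h(v)=\max_{\mathcal D}\langle\psi,v\rangle$. For bounded $v\in H$,
$$\lim_{\tau\downarrow0}\tau^{-1}\big[C(P,(1+\tau v_{\mathsf Y})Q)-\alpha_0\big]=h(v).$$

*Proof.* Let $\frac12\le d\nu/dQ\le\frac32$, and let $(\phi,\chi)$ be an optimal dual pair for $(P,\nu)$ with $P(\phi)=0$. Then $\nu(\chi)\ge0$. Integrating the dual constraint in each variable gives $\phi\le a+\nu(b)$ and $\chi\le b+P(a)$. Under an optimal plan, $\phi(X)+\chi(Y)=c(X,Y)\ge0$ a.s. Therefore
$$|\phi(X)|,\ |\chi(Y)|\le a(X)+b(Y)+P(a)+2Q(b)\quad\text{a.s.}$$
So all these pairs lie in one bounded subset of $L^2(P)\times L^2(Q)$. The same bound gives the exponential moments.

The set of $L^2$ pairs having versions that satisfy the dual constraint is convex. It is also norm closed: pass to an a.e. convergent subsequence, and set the limits equal to $-\infty$ on the exceptional null sets. Hence it is weakly closed. Taking $\nu=Q$ proves (i).

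For (ii), let $(\phi_\tau,\chi_\tau)$ be such an optimal pair for $\nu_\tau=(1+\tau v_{\mathsf Y})Q$. Weak duality gives $Q(\chi_\tau)\le\alpha_0$ and
$$\alpha_0+\tau h(v)\le C(P,\nu_\tau)=Q(\chi_\tau)+\tau\langle\chi_\tau,v\rangle.$$
Thus $Q(\chi_\tau)\to\alpha_0$, and every weak limit point of $(\phi_\tau,\chi_\tau-\alpha_0)$ lies in $\mathcal D$. Hence $\limsup\langle\chi_\tau,v\rangle\le h(v)$, which proves (ii). ∎

Define the Lipschitz function
$$\theta(u,w)=\max_{\mathcal D}\big(\langle\phi,u\rangle+\langle\psi,w\rangle\big)=\langle\bar c,u\rangle+h(w-u)$$
on $H\times H$. The minimax theorem for bilinear functions on weakly compact convex sets gives
$$\min_{\|u\|,\|w\|\le1}\theta(u,w)=-\kappa_-,\tag{7}$$
$$\min_{\|w\|\le\|u\|}\theta(u,w)=\max_{\mathcal D}\big(\langle\phi,u\rangle-\|\psi\|\|u\|\big)\le\kappa_+\|u\|.\tag{8}$$

**The resampling scheme.** Fix a bounded $v\in H$ and a tolerance $\eta>0$. By Lemma 6, there are $\tau>0$ with $\tau\|v\|_\infty\le\frac12$ and $\pi'\in\Pi(P,(1+\tau v_{\mathsf Y})Q)$ such that
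$$h':=\pi'(\bar c)/\tau<h(v)+\eta.$$
Take i.i.d. triples $(X_i,Y_i,Y_i')$ with $(X_i,Y_i)\sim\pi$ and $(X_i,Y_i')\sim\pi'$. For small $t>0$, take i.i.d. Bernoulli$(t/\tau)$ variables $J_i$, independent of the triples. Put $\tilde Y_i=Y_i'$ if $J_i=1$, and $\tilde Y_i=Y_i$ otherwise. With $\zeta_i=c(X_i,Y_i')-c(X_i,Y_i)$,
$$S_n(X,\tilde Y)-n\alpha_0=\sum\bar c(X_i,Y_i)+\sum J_i\zeta_i,\qquad\mathbb E J_i\zeta_i=th'.\tag{9}$$

For bounded $u\in H$ and small $t$, the variable
$$\mathcal L_n(u)=\prod_{i=1}^n\Big(1+t\,\frac{1-J_i}{1-t/\tau}\,u(X_i,Y_i)\Big)$$
is a probability density. Under it, the pairs $(X_i,\tilde Y_i)$ are i.i.d. with law $\sigma_{t,u}=(1-t/\tau+tu)\pi+(t/\tau)\pi'$. Direct computation gives
$$\sigma_{t,u}\in\Pi\big((1+tu_{\mathsf X})P,\ (1+t(u+v)_{\mathsf Y})Q\big),\qquad\sigma_{t,u}(\bar c)=t\big(\langle\bar c,u\rangle+h'\big).\tag{10}$$

## 5. Proof of Theorem 2

Write $t=t_n$.

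**Upper bound on $1-G_n(\alpha_0-t)$.** Let $(\phi,\psi)$ attain $\kappa_-$. If $\kappa_-=0$, then (3) gives $1-G_n(\alpha_0-t)=0$. Otherwise, under any coupling, $S_n\le n(\alpha_0-t)$ a.s. implies that
$$\sum\phi(X_i)\le-nt\|\phi\|/\kappa_-\quad\text{or}\quad\sum\psi(Y_i)\le-nt\|\psi\|/\kappa_-,$$
where an alternative with zero norm is omitted. By moderate deviations for sums, each alternative has exponent $1/(2\kappa_-^2)$.

**Lower bound on $1-G_n(\alpha_0-t)$.** Let $\rho>1/\kappa_-$. By (7), there are bounded $u,w\in H$ with norms less than $\rho$ and $\theta(u,w)<-1$. Use the scheme with $v=w-u$ and a tolerance so small that $\langle\bar c,u\rangle+h'<-1$.

Under $\sigma_{t,u}^n$, the cost $S_n$ has variance $O(n)$. By (10) and Chebyshev's inequality, $S_n\le n(\alpha_0-t)$ with probability tending to one. The two log-likelihood sums in Lemma 4 have means
$$nt^2\big(\|u_{\mathsf X}\|^2/2+o(1)\big),\qquad nt^2\big(\|w_{\mathsf Y}\|^2/2+o(1)\big),$$
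and variances $O(nt^2)$. So Lemma 4 gives $1-G_n(\alpha_0-t)\ge(1-o(1))e^{-nt^2\rho^2/2}$. Let $\rho\downarrow1/\kappa_-$.

**Lower bound on $G_n(\alpha_0+t)$.** Suppose $(\phi,\psi)\in\mathcal D$, $\rho>0$ and $\rho(\|\phi\|-\|\psi\|)>1$. By (3),
$$G_n(\alpha_0+t)\ge P^n\Big\{\sum\phi(x_i)>nt\rho\|\phi\|\Big\}-Q^n\Big\{\sum\psi(y_i)<-nt(\rho\|\phi\|-1)\Big\}.$$
The first term has exponent $\rho^2/2$. The second has a strictly larger exponent, because $\rho\|\phi\|-1>\rho\|\psi\|$. The case $\|\psi\|>\|\phi\|$ is symmetric. Optimising shows that the exponent of $G_n(\alpha_0+t)$ is at most $1/(2\kappa_+^2)$.

**Upper bound on $G_n(\alpha_0+t)$.** Fix $\rho,\eta>0$ with $\rho\kappa_+<1-3\eta$, and put $s=n\alpha_0+(1-\eta)nt$. We verify (4). Call a sequence *negligible* if it is $O(e^{-Mnt^2})$ for every $M$.

*Step 1: a finite cover.* Let $O_0=\{w\in H:\langle\bar c,w\rangle<1-3\eta\}$. For bounded $v\in H$ and $\delta>0$, let
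$$O(v,\delta)=\big\{w\in H:\ \langle\bar c,w\rangle+h(v)<1-3\eta,\ \ \langle v,w\rangle+\tfrac12\|v\|^2<-\delta\big\}.$$
These sets are weakly open, and $0\in O_0$. Suppose $0<\|w\|\le\rho$. By (8) and a small perturbation, there is a bounded $v$ with $\|w+v\|<\|w\|$ and $\theta(w,w+v)<1-3\eta$. This says that $w\in O(v,\delta)$ for some $\delta>0$. By weak compactness, finitely many of these sets, say $m$, cover the ball $\{\|w\|\le\rho\}$.

Let $E$ be the span of $\bar c$ and the finitely many $v$ used. Define a random vector $w_n\in E$ by
$$\langle e,w_n\rangle=\frac1{nt}\sum_i e(X_i,Y_i)\qquad(e\in E),$$
where the $(X_i,Y_i)$ are i.i.d. with law $\pi$. Moderate deviations for sums give
$$\mathbb P\{\|w_n\|>\rho\}\le e^{-(\rho^2/2-o(1))nt^2}.$$

*Step 2: one set of the cover.* We claim that for each set $O$ of the cover, uniformly over compact $A$,
$$\mathbb P\{X\in A,\ w_n\in O,\ \|w_n\|\le\rho\}\le Q^n(A^s)+\text{negligible}.\tag{11}$$
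For $O=O_0$, the event implies $Y\in A^s$, so (11) holds.

For $O=O(v,\delta)$, run the scheme with $v$ and tolerance $\eta$, and write $v_i=v(X_i,Y_i)$. If $Z_i$ is $\zeta_i$ or $v_i$, then by (E), for small $|\lambda|$,
$$\mathbb E\exp\Big(\lambda\sum J_iZ_i\Big)\le\exp\big(nt\tau^{-1}(\mathbb Ee^{\lambda Z_1}-1)\big)<\infty.$$
Since $nt\gg nt^2$, Chernoff's bound shows that the quantities
$$\frac1{nt}\sum J_i\zeta_i,\qquad\frac1{nt}\sum J_iv_i,\qquad\frac1n\sum v_i^2$$
differ from $h'$, $0$ and $\|v\|^2$, respectively, by more than a fixed amount only with negligible probability. Taylor's formula gives
$$\frac{\log\mathcal L_n(-v)}{nt^2}\ge\frac{-\langle v,w_n\rangle+(nt)^{-1}\sum J_iv_i}{1-t/\tau}-\frac1{2n}\sum v_i^2-O(t).$$

Combine these facts with (9) and the definition of $O(v,\delta)$. Outside an event of negligible probability that does not depend on $A$, the event in (11) implies
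$$S_n(X,\tilde Y)\le s\quad\text{and}\quad\mathcal L_n(-v)\ge1.$$
So, up to a negligible term, its probability is at most $\mathbb E[\mathcal L_n(-v)\mathbf 1_{A^s}(\tilde Y)]$. By (10) with $u=-v$, this expectation is exactly $Q^n(A^s)$. This proves (11).

*Step 3: conclusion.* Sum (11) over the cover, and repeat the argument with $P,Q$ exchanged. We obtain (4) with a fixed $m$ and $\beta=e^{-(\rho^2/2-o(1))nt^2}$. Lemma 5 applies with $k=\eta nt$, since $k^2/n\to\infty$.

It remains to bound the exceptional sets. The function $z=k\min(1,a/k)^2$ satisfies $z\le\min(a,a^2/k)$. Hence $e^{\lambda z}\le1+\lambda a^2e^{\lambda a}/k$. For a small fixed $\lambda>0$,
$$P^n(\mathcal N_a)\le\exp\Big(-\frac{\lambda k}{8m}+\frac{\lambda n}kP(a^2e^{\lambda a})\Big).$$
This is negligible because $n/k=o(k)$ and $k\gg nt^2$. The same holds for $Q^n(\mathcal N_b)$. Thus $G_n(\alpha_0+t)\le e^{-(\rho^2/2-o(1))nt^2}$. Let $\rho\uparrow1/\kappa_+$. ∎

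## 6. A Gaussian recoupling lemma

The Gaussian processes in Theorem 3 may be unbounded on $\mathcal D$, so we cannot simply truncate them to finitely many coordinates. The next lemma lets us first make their difference square summable. Its Jacobian computation is the one behind displacement convexity for general convex costs; see [1, 4], and [8] for Wiener space.

Let $\gamma$ be the standard Gaussian product measure on $\mathbb R^N$, where $1\le N\le\infty$. Let $|\cdot|$ be the $\ell^2$ norm.

**Lemma 7.** Let $\mu,\nu\le M\gamma$ be probability measures. Let $K$ be a countable intersection of closed half-spaces, each involving finitely many coordinates. If some coupling $(U,V)$ of $\mu,\nu$ has $U-V\in K$ a.s., then some such coupling also satisfies
$$\mathbb E\exp(|U-V|^2/8)\le M.\tag{12}$$

*Proof.* First let $N<\infty$. Let $\Psi\ge0$ be smooth, with Hessian bounded above and below by positive multiples of the identity. We show that an optimal plan for the cost $\Psi(x-y)$ satisfies (12).

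Take optimal potentials $\varphi,\chi$ with $\varphi(x)=\inf_y[\Psi(x-y)-\chi(y)]$. Then $\varphi$ is semiconcave and finite $\mu$-a.e. By Alexandrov's theorem it is twice differentiable $\mu$-a.e. The plan is concentrated on the contact set $\{\varphi(x)+\chi(y)=\Psi(x-y)\}$. At a contact pair where $\varphi$ is twice differentiable,
$$\nabla\varphi(x)=\nabla\Psi(x-y),\qquad\nabla^2\varphi(x)\le B:=\nabla^2\Psi(x-y).$$
So $y=T(x):=x-(\nabla\Psi)^{-1}(\nabla\varphi(x))$. The approximate differential $\nabla T=B^{-1}(B-\nabla^2\varphi)$ is similar to a positive semidefinite matrix. Hence the midpoint map $T_{1/2}=(\mathrm{id}+T)/2$ satisfies
$$\det\nabla T_{1/2}\ge\sqrt{\det\nabla T}.$$

Exchanging $\mu$ and $\nu$ shows that $T$ is injective on a set of full $\mu$-measure. So is $T_{1/2}$. Indeed, suppose two contact pairs $(x,y),(x',y')$ have the same midpoint, and put $z=x-y$, $z'=x'-y'$. Then
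$$\Psi(z)+\Psi(z')\le\Psi(x-y')+\Psi(x'-y)=2\Psi\big((z+z')/2\big).$$
Strict convexity gives $z=z'$, so $x=x'$.

Let $\Sigma$ be a Borel set of full $\mu$-measure on which all this holds. Let $p,q,\omega$ be the Lebesgue densities of $\mu,\nu,\gamma$. The area formula for injective, approximately differentiable maps [1, Section 5.5] gives $p=q(T)\det\nabla T$ a.e. on $\Sigma$. Also
$$\omega\big((x+y)/2\big)=\sqrt{\omega(x)\omega(y)}\;e^{|x-y|^2/8}.$$
Applying the area formula to $T_{1/2}$ and using $p,q\le M\omega$, we get
$$1\ge\int_\Sigma\omega(T_{1/2})\det\nabla T_{1/2}\,dx\ge\frac1M\int_\Sigma e^{|x-T(x)|^2/8}\sqrt{p\,q(T)\det\nabla T}\,dx.$$
The square root equals $p$, so this is (12).

Now let $\Psi$ be $\operatorname{dist}(\cdot,K)$, mollified at scale $\epsilon$, plus $\epsilon|\cdot|^2$. Comparison with the given coupling shows that the optimal plans satisfy $\mathbb E\operatorname{dist}(U-V,K)=O(\epsilon)$. The set $\Pi(\mu,\nu)$ is weakly compact. By lower semicontinuity, a limit point as $\epsilon\to0$ has both required properties.

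For $N=\infty$, apply this result to the first $d$ coordinates and the half-spaces involving only them. Extend the resulting plan to an element of $\Pi(\mu,\nu)$ using conditional laws, and take a weak limit point as $d\to\infty$. Each half-space constraint passes to the limit, and so does (12) for each finite set of coordinates. Monotone convergence gives (12). ∎

## 7. Proof of Theorem 3

### Properties of $\Lambda$

Suppose $\kappa_-=0$. Then $(0,0)\in\mathcal D$ and $\bar c=0$ $\pi$-a.s., so $G_n(\alpha)=\mathbf 1_{\alpha<\alpha_0}$. Under every coupling, $\sup_j(\xi_j+\xi_j')\ge0$ a.s., because $(0,0)$ is in the closure of the sequence $(\phi_j,\psi_j)$. As $\psi_j=-\phi_j$ in $H$, the coupling $\xi'=-\xi$ is allowed and gives equality. This proves the theorem in this case. From now on, assume $\kappa_->0$.

By Gram–Schmidt, choose an orthonormal basis $(e_l)$ of $H$ in which $\bar c$ and every $\psi_j$ have finite expansions. Identify $H$ with $\ell^2\subset\mathbb R^N$, where $N=\dim H$. By gluing, every coupling of $\xi,\xi'$ has the form $\xi_j=\langle\phi_j,U\rangle$, $\xi_j'=\langle\psi_j,V\rangle$ with $U,V\sim\gamma$. Thus
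$$\Lambda(\Delta)=\inf_{U,V\sim\gamma}\mathbb P\{\Theta>\Delta\},\qquad\Theta=\langle\bar c,U\rangle+\sup_j\langle\psi_j,V-U\rangle.$$
Taking $U=V$ gives $\Lambda(+\infty)=0$. The bound $\Theta\ge\xi_1+\xi_1'$ gives $\Lambda(-\infty)=1$.

Let $u,w$ attain (7), and let $s>0$. Shifting $(U,V)$ by $(su,sw)$ decreases $\Theta$ by at least $s\kappa_-$. By Pinsker's inequality, each marginal moves by at most $s/2$ in total variation. The marginals can therefore be restored by a change on an event of probability at most $s$. Hence
$$\Lambda(\Delta)\le\Lambda(\Delta-s\kappa_-)\le\Lambda(\Delta)+s.$$
This is the Lipschitz bound. By monotonicity, uniform convergence will follow from pointwise convergence. So fix $\Delta$ and put $t=n^{-1/2}$.

### Lower bound

Let $(X,Y)$ be an optimal coupling for $G_n(\alpha_0+t\Delta)$. The sequences $(t\sum_i\phi_j(X_i))_j$ and $(t\sum_i\psi_j(Y_i))_j$ converge in law to $\xi$ and $\xi'$ in the product topology. So they are jointly tight, and every limit point is a coupling of $\xi,\xi'$. The set $\{\sup_j(\xi_j+\xi_j')>\Delta\}$ is open. By (3) and the portmanteau theorem,
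$$\liminf_n G_n(\alpha_0+t\Delta)\ge\Lambda(\Delta).$$

### Upper bound

Let $\ell=\limsup_n G_n(\alpha_0+t\Delta)$. Along a subsequence, choose compact $A_n,B_n$ with $S_n>n\alpha_0+\Delta\sqrt n$ on $A_n\times B_n$ and
$$P^n(A_n)+Q^n(B_n)-1\to\ell.$$

**Step 1: limits of the dual sets.** This step and the next use likelihood ratios in the manner of Le Cam's third lemma. Let $(X_i,Y_i)$ be i.i.d. with law $\pi$. Put $W_n(u)=t\sum_i u(X_i,Y_i)$ and $W_n=(W_n(e_l))_l$. Along a further subsequence,
$$(\mathbf 1_{A_n}(X),\mathbf 1_{B_n}(Y),W_n)\Rightarrow(I_1,I_2,W),\qquad W\sim\gamma.$$
Since $u\mapsto W_n(u)$ is an $L^2$ isometry, this holds jointly with $W_n(u)\Rightarrow\langle u,W\rangle$ for each $u\in H$. Choose Borel $F_1,F_2:\mathbb R^N\to[0,1]$ with $F_i(W)=\mathbb E[I_i\mid W]$. Then
$$\ell=\gamma(F_1)+\gamma(F_2)-1.$$

Let $\mathcal E(u)=\exp(\langle u,W\rangle-\|u\|^2/2)$. We use three standard Gaussian facts [3], for bounded Borel $F$:

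- $\mathbb E[F(W)\mathcal E(u)]=\mathbb EF(W+u)$;
- the $\mathcal E(u)$, with $u$ in any dense subset of $H$, span a dense subspace of $L^2(\gamma)$;
- $u\mapsto F(W+u)$ is continuous from $H$ to $L^1$.

For bounded $u\in H$, the products $\prod_i(1+tu(X_i,Y_i))$ are bounded in $L^2$. Their logarithms equal $W_n(u)-\|u\|^2/2+o_{\mathbb P}(1)$. By uniform integrability,
$$\big((1+tu_{\mathsf Y})Q\big)^n(B_n)=\mathbb E\Big[\mathbf 1_{B_n}(Y)\prod_i(1+tu(X_i,Y_i))\Big]\to\mathbb EF_2(W+u).\tag{13}$$

**Step 2: a constraint on $F_1,F_2$.** We claim that for every $v\in H$,
$$F_1(W)+F_2(W+v)\le1\quad\text{a.s. on }\{\langle\bar c,W\rangle+h(v)<\Delta\}.\tag{14}$$
By continuity in $v$, we may assume that $v$ is bounded. Run the resampling scheme with $v$ and a tolerance $\eta$. Along a further subsequence,
$$(\mathbf 1_{A_n}(X),\mathbf 1_{B_n}(\tilde Y),W_n)\Rightarrow(I_1,\tilde I_2,W).$$

For bounded $u\in H$, the weights $\mathcal L_n(u)$ are also bounded in $L^2$. Since $t/\tau\to0$, their logarithms also equal $W_n(u)-\|u\|^2/2+o_{\mathbb P}(1)$. By (10), and by (13) applied to $u+v$,
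$$\mathbb E[\tilde I_2\,\mathcal E(u)]=\lim\big((1+t(u+v)_{\mathsf Y})Q\big)^n(B_n)=\mathbb EF_2(W+u+v)=\mathbb E[F_2(W+v)\mathcal E(u)].$$
Hence $\mathbb E[\tilde I_2\mid W]=F_2(W+v)$.

The variable $t\sum J_i\zeta_i$ has mean $h'$ and variance $O(t)$. So by (9), $t(S_n(X,\tilde Y)-n\alpha_0)$ converges jointly with the other variables to $\langle\bar c,W\rangle+h'$. By the choice of $A_n,B_n$ and the portmanteau theorem,
$$I_1+\tilde I_2\le1\quad\text{a.s. on }\{\langle\bar c,W\rangle+h(v)+\eta<\Delta\}.$$
Condition on $W$ and let $\eta\downarrow0$. This proves (14).

**Step 3: finite-dimensional projections.** Write $z_{\le d}$ for the projection of $z$ on the first $d$ coordinates. Take a finite $d\le N$ so large that $\bar c\in\mathbb R^d$. Let $F_i^d$ be $F_i$ with the other coordinates integrated out.

For $v\in\mathbb R^d$, condition (14) on $W_{\le d}$. Then apply Fubini's theorem in $v$. This gives
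$$F_1^d(x)+F_2^d(y)\le1$$
for Lebesgue-a.e. $(x,y)$ in the open set $\{\theta<\Delta\}\subset\mathbb R^{2d}$. Averaging over products of small balls extends the inequality to every $(x,y)$ in this set for which $x$ and $y$ are Lebesgue points of $F_1^d$ and $F_2^d$. Almost every point is a Lebesgue point. So, for *every* coupling of $U,V\sim\gamma$,
$$\ell\le\mathbb P\{\theta(U_{\le d},V_{\le d})\ge\Delta\}.\tag{15}$$

**Step 4: recoupling.** Fix $\epsilon>0$ and any coupling $(U,V)$ of $\gamma,\gamma$. Split the event $\{\Theta\le\Delta-2\epsilon\}$ into pieces $\Omega_k$, $k\in\mathbb Z$, according to whether $k\epsilon\le\langle\bar c,U\rangle<(k+1)\epsilon$. On $\Omega_k$,
$$\langle\psi_j,V-U\rangle\le\Delta-(k+2)\epsilon\quad\text{for all }j.\tag{16}$$

If $\mathbb P(\Omega_k)>0$, the conditional laws of $U$ and $V$ given $\Omega_k$ are at most $\gamma/\mathbb P(\Omega_k)$. By Lemma 7, we can recouple them so that (16) still holds and $V-U\in\ell^2$ a.s. The conditional marginals are unchanged, so $\langle\bar c,U\rangle<(k+1)\epsilon$ still holds too.

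Do this for every $k$, and keep the coupling unchanged on $\{\Theta>\Delta-2\epsilon\}$. We obtain a coupling $(U',V')$ of $\gamma,\gamma$ such that, with probability at least $\mathbb P\{\Theta\le\Delta-2\epsilon\}$,
$$V'-U'\in H\quad\text{and}\quad\langle\bar c,U'\rangle+h(V'-U')\le\Delta-\epsilon.$$
On this event, continuity of $h$ on $H$ gives
$$\theta(U'_{\le d},V'_{\le d})\to\langle\bar c,U'\rangle+h(V'-U')<\Delta\qquad\text{as }d\uparrow N.$$
Applying (15) to $(U',V')$ therefore yields $\ell\le\mathbb P\{\Theta>\Delta-2\epsilon\}$.

The original coupling was arbitrary, so $\ell\le\Lambda(\Delta-2\epsilon)$. Letting $\epsilon\downarrow0$ and using the continuity of $\Lambda$ gives $\ell\le\Lambda(\Delta)$. ∎

## References

1. L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
2. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
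3. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
4. D. Cordero-Erausquin, W. Gangbo and C. Houdré, Inequalities for generalized entropy and optimal transportation, *Contemp. Math.* 353 (2004).
5. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
6. S. Hundrieser, M. Klatt, T. Staudt and A. Munk, A unifying approach to distributional limits for empirical optimal transport, arXiv:2202.12790.
7. K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* 32 (1986).
8. V. Nolot, Optimal transport on the classical Wiener space with different norms, arXiv:1111.1938.
9. C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
10. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
11. L. Yu, Asymptotics for Strassen's optimal transport problem, arXiv:1912.02051.
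12. L. Yu, Exact exponents for concentration and isoperimetry in product Polish spaces, arXiv:2205.07596.
13. L. Yu and V. Y. F. Tan, Asymptotic coupling and its applications in information theory, arXiv:1712.06804.
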